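\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem*{problem}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemA}[thmA]{Lemma}
\newtheorem*{thmTwo}{Theorem 2}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newcommand\Cr{\mathrm{cr}}
\newcommand\mcr{\mathrm{mcr}}

\title{The Minor Crossing Number of Complete Graphs\\ and of Graphs with Large Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minor crossing number $\mcr(G)$ is the least crossing number of a graph that has $G$ as a minor. In 2006, Bokal, Fijav\v{z}, and Mohar placed the limit of $\mcr(K_n)/n^2$ between $1/4$ and $1/2$. We show that this limit is $1/2$, and that $\mcr(K_{s,t})=(1-o(1))st$ as $s,t\to\infty$. We then prove the analogue of Albertson's Conjecture for this parameter, for all large $r$: every graph $G$ with chromatic number at least $r$ satisfies $\mcr(G)\ge\mcr(K_r)$. We also show that the $d$-dimensional hypercube has minor crossing number $\Theta(4^d/d)$.
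\end{abstract}

\section{Introduction}

Contracting an edge can increase the crossing number $\Cr(G)$ of a graph $G$. To get a parameter that is monotone under taking minors, Bokal, Fijav\v{z}, and Mohar~\cite{BFM} defined the \emph{minor crossing number}
\[
\mcr(G):=\min\{\Cr(H): G \text{ is a minor of } H\}.
\]
Informally, each vertex may now be drawn as a tree. All graphs in this paper are finite and simple. Euler's formula implies~\cite{BFM} that a graph with $n\ge3$ vertices and $m$ edges satisfies
\begin{equation}
\mcr(G)\ge \tfrac12(m-3n+6). \label{euler}
\end{equation}
For complete graphs with $n\ge 9$, the bounds in~\cite{BFM} are
\[
\tfrac14(n-3)(n-4)\le \mcr(K_n)\le \tfrac12(n-5)^2+4.
\]
The bounds there for $K_{s,t}$ are also a factor of $2$ apart, with leading terms $st/2$ and $st$. This left open the following basic question.

\begin{problem}
What is $\lim_{n\to\infty}\mcr(K_n)/n^2$, and what is the corresponding constant for $K_{s,t}$?
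\end{problem}

For the ordinary crossing number, the Harary--Hill and Zarankiewicz formulas for these two families were recently proved~\cite{OpenAI}. They do not resolve the problem above, since $\Cr(K_n)$ has order $n^4$. Bokal, Czabarka, Sz\'ekely, and Vr\v{t}o~\cite{BCSV} adapted the standard lower bound methods for $\Cr$ to $\mcr$, and related $\mcr$ to string graphs. To our knowledge, the constants $1/4$ and $1/2$ have not been improved.

A related question concerns coloring. Albertson conjectured~\cite{ACF} that $\chi(G)\ge r$ implies $\Cr(G)\ge\Cr(K_r)$, and a proof has recently been announced~\cite{Sadhu}. The same statement for $\mcr$ would follow at once from Hadwiger's Conjecture, so it holds when $r\le6$~\cite{RST}. But that route is unavailable for large $r$; indeed, a counterexample to Hadwiger's Conjecture was announced in 2026. Our two main results solve the problem above and prove the coloring statement for large $r$.

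\begin{thm}
\label{thm1}
For every $\epsilon>0$ there exists $C$ such that every graph $G$ with $n$ vertices and $m$ edges satisfies $\mcr(G)\ge(1-\epsilon)m-Cn$. Furthermore, (a) $\mcr(K_n)=(1/2-o(1))n^2$, and (b) $\mcr(K_{s,t})=(1-o(1))st$ as $\min\{s,t\}\to\infty$.
\end{thm}

\begin{thm}
\label{thm2}
There exists $r_0$ such that if $r\ge r_0$ and $\chi(G)\ge r$, then $\mcr(G)\ge\mcr(K_r)$.
\end{thm}

So, for all large $X$, the maximum chromatic number in the minor-closed class $\{G:\mcr(G)\le X\}$ is attained by a complete graph, and it equals $(1+o(1))\sqrt{2X}$. We do not determine the second-order term of $\mcr(K_n)$, and we do not compute $r_0$.

Another family studied in~\cite{BFM} is that of the hypercubes $Q_d$. That paper gives the upper bound $O(4^d)$, and~\cite{BCSV} gives the lower bound $\Omega(4^d/d)$. A short construction shows that the latter is tight.

\begin{thm}
\label{thm3}
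$\mcr(Q_d)=\Theta(4^d/d)$.
\end{thm}

The factor $1/2$ in~\eqref{euler} allows each crossing to account for two adjacencies: one between the trees that cross, and one between two trees that merely touch. We observe that a theorem of Pach, Rubin, and Tardos~\cite{PRT} on Jordan curves makes adjacencies of the second kind negligible. Given their theorem, the proof of Theorem~\ref{thm1} is short; it appears in Section~\ref{dense-sec}.

Most of our work goes into Theorem~\ref{thm2}. A graph is \emph{$r$-critical} if it has chromatic number $r$ and all of its proper subgraphs are $(r-1)$-colorable. As in~\cite{ACF}, we combine a crossing inequality with an edge count to bound the order of an $r$-critical counterexample. As in~\cite{BT,FPS}, we then use Gallai's description of critical graphs with few vertices. At that point the error in Theorem~\ref{thm1} is too large to finish, so we must compare drawings directly. We delete some trees, and use the space they leave to make other trees pairwise adjacent. We develop this tool in Section~\ref{trade-sec}, prove Theorem~\ref{thm2} in Section~\ref{critical-sec}, and prove Theorem~\ref{thm3} in Section~\ref{cube-sec}.

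\section{Handling graphs with large average degree}
\label{dense-sec}

All arcs that we draw are polygonal. A \emph{tree model} of a graph $G$ consists of the following.
\begin{itemize}
\item For each vertex $v$, a tree $T_v$ embedded in the plane. Two trees meet only in finitely many proper crossings, each interior to an edge of both trees. No point lies on three trees.
\item For each edge $vw$ such that $T_v$ and $T_w$ are disjoint, one arc from $T_v$ to $T_w$, called a \emph{link}. Its ends are not crossings, and its interior avoids all trees and all other links.
\end{itemize}
Trees of nonadjacent vertices are allowed to cross. Deleting some trees, with their links, leaves a tree model of an induced subgraph. The next lemma is a routine reformulation of the definition of $\mcr$; compare~\cite{BCSV,BFM}.

\begin{lem}
\label{model-lem}
The minimum number of crossings in a tree model of $G$ is $\mcr(G)$.
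\end{lem}
\begin{proof}
Given a tree model, join each pair of crossing trees by a short uncrossed arc beside one of their crossings. The result is a drawing, with the same crossings, of a graph that has $G$ as a minor.

Conversely, consider a drawing of a graph that has $G$ as a minor. Keep a spanning tree of each branch set and, for each edge of $G$, one edge joining the corresponding branch sets. Subdivide each of these joining edges twice, so that its middle part is uncrossed, and add its outer parts to the two trees. If a tree crosses itself, then make these crossings into vertices and pass to a spanning tree. Finally, discard each middle part whose two trees cross. This gives a tree model, and no step creates a crossing.
\end{proof}

A \emph{touching point} of two arcs is a point that is their only common point and at which they do not cross. We need the following result.

\begin{thmA}[\cite{PRT}]
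\label{PRT-thm}
For every $K$ there exists $C$ with the following property. Consider $n$ Jordan arcs in the plane, with no three through a point and no two sharing infinitely many points. If they have $\tau\ge Cn$ touching points, then they have at least $K\tau$ intersection points in total.
\end{thmA}

In fact, \cite{PRT} gives $\Omega(\tau(\log\log(\tau/n))^{1/504})$ intersection points. That paper also notes that thickening arcs into closed curves multiplies the number of intersections by at most $4$. We do the same with trees.

\begin{lem}
\label{link-lem}
For every $\epsilon>0$ there exists $C$ such that every tree model with $n$ trees, $X$ crossings, and $L$ links satisfies $L\le\epsilon X+Cn$.
\end{lem}
\begin{proof}
Extend each tree $T_v$ along its links, up to their midpoints. Thicken the extended tree to a thin closed disk that has these midpoints on its boundary $\gamma_v$. We can do this so that each crossing of two trees yields exactly $4$ intersection points of their curves, each link yields one noncrossing intersection point (its midpoint), and there are no other intersections. Two linked trees are disjoint and have only one link between them. So each midpoint is a touching point.

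Remove from each $\gamma_v$ a short open arc containing no intersection point. Now we have $n$ Jordan arcs with $L$ touching points and $4X+L$ intersection points. Take $C$ from Theorem~\ref{PRT-thm} with $K:=1+4/\epsilon$. Either $L<Cn$, or else $4X+L\ge KL$, which says that $L\le\epsilon X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take a tree model of $G$ with $X=\mcr(G)$ crossings and $L$ links. We may assume that $X\le m$. Each edge of $G$ has its own crossing or link, so Lemma~\ref{link-lem} gives
\[
X\ge m-L\ge m-\epsilon X-Cn\ge(1-\epsilon)m-Cn.
\]
This yields the lower bounds in (a) and (b), since in both cases $m/n\to\infty$. For the upper bounds, $n$ pairwise crossing segments in general position form a tree model of $K_n$ with $\binom n2$ crossings. Likewise, a grid of $s$ horizontal and $t$ vertical segments is a tree model of $K_{s,t}$ with $st$ crossings.
\end{proof}

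\section{Trading vertices for edges}
\label{trade-sec}

In this section we prove two lemmas needed for Theorem~\ref{thm2}. Fix a tree model of $G$. For $R\subseteq V(G)$, let $x(R)$ be the number of crossings that lie on at least one tree $T_v$ with $v\in R$. We write $x(v)$ for $x(\{v\})$.

An \emph{$R$-route} is a polygonal curve, not necessarily simple, contained in the union of the trees of $R$ and their links. Its \emph{cost} is the number of times that it meets a tree outside $R$, not counting its starting point. For $S\subseteq V(G)\setminus R$, we say that $S$ can be \emph{gathered through $R$ at cost $D$} if there is a noncrossing point $q$ on a tree of $R$, and for each $v\in S$ an $R$-route from $T_v$ to $q$, such that these routes have total cost at most $D$. This property is preserved if we enlarge $R$, keeping it disjoint from $S$.

\begin{lem}
\label{gather-lem}
Suppose that the tree model has $X$ crossings, and that $S$ can be gathered through $R$ at cost $D$. Form $G'$ from $G-R$ by making $S$ a clique. Then
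\[
\mcr(G')\le X-x(R)+D+\binom{|S|}2.
\]
\end{lem}
\begin{proof}
Erase the trees of $R$ and their links. This removes $x(R)$ crossings. Choose a small disk around $q$ that avoids all remaining trees and links. Perturb the routes into general position, and stop each one when it first reaches the disk. We can do this so that the routes cross no remaining link, and cross the remaining trees at most $D$ times in total.

If a route crosses itself, then remove the loop. If two routes cross, then exchange their portions after the crossing and pull them apart there. Each step reduces the number of crossings among the routes and adds no crossing with a tree or link. So eventually the routes are disjoint arcs, one from each $T_v$ with $v\in S$ to the boundary of the disk.

Extend these arcs inside the disk so that every two cross exactly once, and attach each arc to the tree where it starts. As in Lemma~\ref{model-lem}, we add short uncrossed arcs beside crossings. This gives a drawing of a graph with $G'$ as a minor, and with at most the stated number of crossings.
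\end{proof}

Usually we gather along a single tree. The next lemma says that if gathering $p$ points on a tree is nearly as expensive as possible, then all but at most one of them lie in two equal clusters.

\begin{lem}
\label{tree-lem}
Let $T$ be a tree in the plane with $\ell$ marked points, each interior to an edge. For unmarked points $a$ and $b$, let $d(a,b)$ be the number of marks on the $a,b$-path in $T$. Let $Z$ be a set of size $p\ge9$, let $h:=\lfloor p/2\rfloor$, and for each $v\in Z$ let $a_v$ be an unmarked point of $T$. Then there exist $\sigma\ge0$, unmarked points $q,q_1,q_2$, and a partition $Z=A\uplus M\uplus B$ with $|A|=|B|=h$, such that
\begin{enumerate}
\item[(i)] $\sum_{v\in Z}d(a_v,q)=h\ell-\sigma$;
\item[(ii)] $\sum_{v\in A}d(a_v,q_1)\le3\sigma$ and $\sum_{v\in B}d(a_v,q_2)\le3\sigma$; and
\item[(iii)] $m_1+m_2\le\ell+\sigma$, where $m_j:=\sum_{v\in M}d(a_v,q_j)$.
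\end{enumerate}
\end{lem}
\begin{proof}
Each mark $e$ splits $T$ into two \emph{sides}. The \emph{weight} of a side is the number of $v\in Z$ with $a_v$ on that side. Let $n_e$ be the smaller of the two weights. So $n_e\le h$, and we let $\sigma:=\sum_e(h-n_e)$.

Choose $q$ to minimize $\sum_v d(a_v,q)$. Suppose that, for some mark $e$, the side not containing $q$ has weight more than $p/2$. Then the same is true for the first mark on the path from $q$ to $e$, and moving $q$ across that mark decreases the sum. This is impossible, so each mark $e$ contributes $n_e$ to the sum. This proves (i).

Call a mark $e$ \emph{heavy} if $n_e>p/3$, and \emph{light} otherwise. Since $p\ge9$, each light mark satisfies
\begin{equation}
h-n_e\ge (p-3)/6\ge\max\{1,n_e/3\}. \label{light}
\end{equation}
The heavy marks lie on a single path. Otherwise, the smallest subtree containing them has three leaves, and these give three disjoint sides, each of weight more than $p/3$. Let $P$ be a path that contains all heavy marks and has unmarked ends $q_1$ and $q_2$. If no mark is heavy, then let $P$ be the single point $q_1=q_2=q$.

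For each mark $e\notin P$, the side not containing $P$ has weight $n_e$. If no mark is heavy, then this holds by the choice of $q$. Otherwise it holds because $e$ is light, while the side containing $P$ includes an entire side of a heavy mark.

Order $Z$ by the point where the path from $a_v$ first meets $P$, going from $q_1$ to $q_2$ and breaking ties arbitrarily. Let $A$ be the first $h$ elements, $B$ the last $h$, and $M$ the rest; so $|M|\le1$. For a mark $e\in P$, the side containing $q_1$ holds an initial segment of $Z$ of size at least $n_e$. So $e$ contributes at most $h-n_e$ to $\sum_{v\in A}d(a_v,q_1)$. A mark $e\notin P$ contributes at most $n_e$, which is at most $3(h-n_e)$ by~\eqref{light}. Summing gives (ii) for $A$, and the argument for $B$ is symmetric.

Finally, a mark on $P$ contributes at most $1$ to $m_1+m_2$, and a mark off $P$ contributes at most $2$. By~\eqref{light}, at most $\sigma$ marks are off $P$. This proves (iii).
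\end{proof}

\section{Handling $r$-critical graphs when $r$ is large}
\label{critical-sec}

Recall that a $k$-critical graph with $k\ge3$ is $2$-connected and has minimum degree at least $k-1$. We also use two known results. The \emph{join} of disjoint graphs is formed by adding all edges between distinct graphs.

\begin{lemA}[\cite{Gallai}]
\label{gallai-lem}
Every $r$-critical graph is the join of graphs $G_1,\ldots,G_t$, with $t\ge1$, where each $G_i$ is $k_i$-critical, $|V(G_i)|\ge2k_i-1$, and $\sum_i k_i=r$.
\end{lemA}

\begin{thmA}[\cite{RST}]
\label{RST-thm}
If $k\le6$, then every graph with chromatic number $k$ has a $K_k$ minor.
\end{thmA}

We are now ready for our second main result.

\begin{thmTwo}
There exists $r_0$ such that if $r\ge r_0$ and $\chi(G)\ge r$, then $\mcr(G)\ge\mcr(K_r)$.
\end{thmTwo}
\begin{proof}
Suppose that the conclusion fails for infinitely many $r$. For each such $r$, choose a counterexample $G$ with as few vertices as possible and, subject to this, with as few edges as possible. So $G$ is $r$-critical. Let $n:=|V(G)|$, and fix a tree model of $G$ with $X=\mcr(G)<r^2/2$ crossings. All asymptotic notation refers to $r\to\infty$ along these values, and we assume that $r$ is large.

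Our plan is to replace one part of the join in Lemma~\ref{gallai-lem} by a clique, without increasing the number of crossings. We try several ways to do this, and the failure of each gives information needed for the next.

\medskip
\noindent\textbf{Step 1: Almost all vertices are universal.}
Since $G$ has at least $n(r-1)/2$ edges, Theorem~\ref{thm1} gives $n=(1+o(1))r$. So, by Lemma~\ref{link-lem}, the model has $o(r^2)$ links.

Apply Lemma~\ref{gallai-lem}, and let $U$ be the union of the one-vertex parts. Each vertex of $U$ is adjacent to all other vertices. Every other part has $k_i\ge3$, and hence $|V(G_i)|-k_i\ge\frac25|V(G_i)|$. Summing gives $n-|U|\le\frac52(n-r)=o(r)$. Since $G\ne K_r$, some part has more than one vertex. Let $Z$ be its vertex set, and let
\[
p:=|Z|,\qquad k:=\chi(G[Z]),\qquad c:=p-k,\qquad h:=\lfloor p/2\rfloor .
\]
Note that $p=o(r)$. Also $c\ge h$, since $p\ge2k-1$.

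Form $G^*$ from $G$ by replacing the part $G[Z]$ with $K_k$. Since $\chi(G^*)=r$ and $G^*$ has fewer vertices than $G$, we have $\mcr(G^*)\ge\mcr(K_r)>X$. In particular, $G^*$ is not a minor of $G$, so $G[Z]$ has no $K_k$ minor. Now Theorem~\ref{RST-thm} gives $k\ge7$. Thus
\[
p\ge13,\qquad c\ge h\ge6,\qquad h-1\ge p/3.
\]
If $R\subseteq U\cup Z$ and $|R|=c$, then deleting $R$ and making $Z\setminus R$ a clique yields a copy of $G^*$. So, for every such $R$, Lemma~\ref{gather-lem} implies that
\begin{equation}
x(R)\le D+p^2\quad\text{whenever $Z\setminus R$ can be gathered through $R$ at cost $D$.} \label{basic}
\end{equation}

\medskip
\noindent\textbf{Step 2: Choosing the universal vertices to delete.}
Let $U_0:=\{u\in U: r/2\le x(u)\le3r\}$. The tree of a vertex in $U$ crosses or is linked to every other tree. There are $o(r^2)$ links, so only $o(r)$ vertices $u\in U$ have $x(u)<r/2$. Since $\sum_u x(u)\le2X<r^2$, fewer than $r/3$ have $x(u)>3r$. Thus $|U_0|\ge r/2$.

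Fix $u\in U_0$, and let $F$ be any subset of $Z$ of size $c-1$. Using routes along $T_u$, we can gather $Z\setminus F$ through $F\cup\{u\}$ at cost $3pr$. So~\eqref{basic} gives $x(F)\le4pr$. Three such sets $F$ cover $Z$, so $x(Z)\le12pr$.

Choose a uniformly random $c$-element subset $W$ of $U_0$. It contains a given vertex with probability at most $2p/r$, and a given pair with probability at most $4p^2/r^2$. So the expected number of crossings between a tree of $W$ and another tree of $W\cup Z$ is at most
\[
X\cdot 4p^2/r^2+x(Z)\cdot 2p/r\le26p^2.
\]
Fix $W$ with at most $26p^2$ such crossings. Choose $z\in W$ to minimize $x(z)$, and let $\ell:=x(z)$; so $\ell\ge r/2$.

Given $F\subseteq Z$ with $|F|<c$, form $R$ by adding to $F$ exactly $c-|F|$ vertices of $W$, including $z$. Then $x(R)\ge x(F)+(c-|F|)\ell-26p^2$. So~\eqref{basic} gives our key inequality:
\begin{equation}
x(F)+(c-|F|)\ell\le D+27p^2\quad\text{whenever $Z\setminus F$ can be gathered through $F\cup\{z\}$ at cost $D$.} \label{key}
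\end{equation}

\medskip
\noindent\textbf{Step 3: Gathering along $T_z$.}
For each $v\in Z$, we choose a noncrossing point $a_v$ on $T_z$ that is reached from $T_v$ by a $\{z\}$-route of cost $0$. If $T_v$ and $T_z$ are linked, then $a_v$ is the end of their link. Otherwise $a_v$ is a point just beside one of their crossings. Mark the $\ell$ crossings on $T_z$, and apply Lemma~\ref{tree-lem}. From now on we use the notation of that lemma.

First, take $F:=\emptyset$ and gather at $q$. By~\eqref{key} and Lemma~\ref{tree-lem}(i), we have $c\ell\le h\ell-\sigma+27p^2$. That is,
\begin{equation}
(c-h)\ell+\sigma\le27p^2. \label{sigma}
\end{equation}
In particular, $\sigma\le27p^2$.

Next, fix $b\in B$, take $F:=B-b$, and gather $A\cup M\cup\{b\}$ at $q_1$. This costs at most $3\sigma+m_1+\ell$. Since $c-|F|\ge1$, Inequality~\eqref{key} gives $x(B-b)\le m_1+3\sigma+27p^2$. Symmetrically, $x(A-a)\le m_2+3\sigma+27p^2$ for each $a\in A$. Adding these and using Lemma~\ref{tree-lem}(iii), we get
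\begin{equation}
x(A-a)+x(B-b)\le\ell+243p^2\qquad\text{for all $a\in A$ and $b\in B$.} \label{few}
\end{equation}

\medskip
\noindent\textbf{Step 4: The error terms are negligible.}
We show that $p^2=o(\ell)$. Suppose not, and pass to a subsequence along which $\ell=O(p^2)$. Since $\ell\ge r/2$, we have $p\to\infty$. Fix $b\in B$, and let $F:=B-b$. So $|F|\ge p/3$, and $x(F)=O(p^2)$ by~\eqref{few}.

Choose a uniformly random $p$-element subset $W'$ of $U_0$. The expected number of crossings between two trees of $W'$ is at most $2p^2$. The expected number between a tree of $W'$ and a tree of $F$ is at most $x(F)\cdot2p/r=o(p^2)$. By Markov's inequality, we can fix $W'$ so that each of these numbers is at most three times its expectation.

Now restrict the tree model to $F\cup W'$. It has at most $2p$ trees and $O(p^2)$ crossings. Every vertex of $F$ is adjacent to every vertex of $W'$, and only $o(p^2)$ of these pairs have crossing trees. So the restricted model has at least $(1/3-o(1))p^2$ links. This contradicts Lemma~\ref{link-lem}, with $\epsilon$ a sufficiently small constant.

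Thus $p^2=o(\ell)$. Now~\eqref{sigma} gives $\sigma=o(\ell)$ and $c=h$. In particular, $k=\lceil p/2\rceil$.

\medskip
\noindent\textbf{Step 5: Two disjoint edges join $A$ to $B$.}
Suppose not. By K\H{o}nig's theorem, a single vertex $u$ meets all edges between $A$ and $B$; by symmetry, assume that $u\in B$. Since $G[Z]$ is $2$-connected, $M\ne\emptyset$. So $M=\{w\}$ for some $w$, and $|B\cup M|=k$.

Each vertex of $B-u$ has at least $k-1$ neighbors in $Z$, and none of them is in $A$. So $B\cup M$ is a clique, except possibly for the edge $uw$. Each component of $G[A]$ has no neighbor in $B-u$. Hence, by $2$-connectivity, it is adjacent to both $u$ and $w$. Contracting such a component into $u$ gives a $K_k$ minor in $G[Z]$, contrary to Step~1.

\medskip
\noindent\textbf{Step 6: Finding a shortcut.}
Let $v_1w_1$ and $v_2w_2$ be disjoint edges with $v_i\in A$ and $w_i\in B$. Let $F:=\{v_1,w_1,v_2,w_2\}$, and let $\Lambda:=x(F)$. Applying~\eqref{few} with $a,b\notin F$ gives $\Lambda\le(1+o(1))\ell$.

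Let $\lambda_i$ be the number of crossings of $T_{v_i}\cup T_{w_i}$ with trees outside $F$. Since $\lambda_1+\lambda_2\le\Lambda$, we may assume that $\lambda_1\le\Lambda/2$. We build an $(F\cup\{z\})$-route from $q_2$ to $q_1$ as follows. Go along $T_z$ to $a_{w_1}$, and from there to $T_{w_1}$. Follow a path in $T_{w_1}$, pass to $T_{v_1}$ at a crossing or along a link, and follow a path in $T_{v_1}$ to return to $T_z$ at $a_{v_1}$. Then go along $T_z$ to $q_1$. By Lemma~\ref{tree-lem}(ii), this shortcut costs at most $\Lambda/2+6\sigma$.

The shortcut can be used in either direction, so by symmetry we assume that $m_1\le m_2$. Thus $m_1\le(\ell+\sigma)/2$. Now we gather $Z\setminus F$ at $q_1$. The vertices of $(A\cup M)\setminus F$ travel along $T_z$. The $c-2$ vertices of $B\setminus F$ travel along $T_z$ to $q_2$ and then take the shortcut. The total cost is at most
\[
6\sigma+\frac{\ell+\sigma}2+(c-2)\left(\frac\Lambda2+6\sigma\right).
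\]
Since $|F|=4<c$, we can apply~\eqref{key}. As $\sigma$ and $p^2$ are both $o(\ell)$, we get
\[
\Lambda+(c-4)\ell\le\frac\ell2+(c-2)\frac\Lambda2+o(c\ell),
\qquad\text{that is,}\qquad
(c-4)\left(\ell-\frac\Lambda2\right)\le\frac\ell2+o(c\ell).
\]
Because $\Lambda\le(1+o(1))\ell$, this implies that $c-5\le o(c)$. But $c\ge6$, so $c-5\ge c/6$. This contradiction finishes the proof.
\end{proof}

\section{Handling hypercubes}
\label{cube-sec}

The lower bound in Theorem~\ref{thm3} is known; a short proof appears in Appendix~A.

\begin{lemA}[\cite{BCSV}]
\label{cube-lower}
$\mcr(Q_d)=\Omega(4^d/d)$.
\end{lemA}

Our upper bound holds for all Cartesian products. A graph has \emph{bandwidth} at most $b$ if its vertices can be labeled with distinct integers so that adjacent vertices have labels differing by at most $b$.

\begin{lem}
\label{product-lem}
Let $b$ be a positive integer. If $G_1$ and $G_2$ have bandwidth at most $b$, and their Cartesian product $G$ has $n$ vertices, then $\mcr(G)\le13b^2n$.
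\end{lem}
\begin{proof}
Identify the vertices of $G_1$ and $G_2$ with their labels. For each vertex $(i,j)$ of $G$, consider the segments
\[
H_{ij}:=\{(s,\,j+\eta(2is-i^2)):|s-i|\le b\}
\quad\text{and}\quad
V_{ij}:=\{(i+\eta(2js-j^2),\,s):|s-j|\le b\}.
\]
Here $\eta>0$ is so small that each $H_{ij}$ stays within $1/4$ of the horizontal line through $(i,j)$, and each $V_{ij}$ stays within $1/4$ of the vertical line through $(i,j)$. These two segments cross once, so their union is a tree, which we assign to $(i,j)$.

If $0<|i-i'|\le b$, then $H_{ij}$ and $H_{i'j}$ cross at $s=(i+i')/2$. Similarly, if $0<|j-j'|\le b$, then $V_{ij}$ crosses $V_{ij'}$. So, after a small perturbation of the segments into general position, we have a tree model of $G$.

Now $H_{ij}$ can meet $H_{i'j'}$ only if $j=j'$ and $|i-i'|\le2b$, and the analogous statement holds for the segments $V_{ij}$. Also, $H_{ij}$ can meet $V_{i'j'}$ only if $|i-i'|\le b$ and $|j-j'|\le b$. So the number of crossings is at most $n(4b+(2b+1)^2)\le13b^2n$.
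\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Listing the vertices of $Q_s$ by their number of ones shows that $Q_s$ has bandwidth at most $2\binom{s}{\lfloor s/2\rfloor}=O(2^s/\sqrt s)$. Since $Q_d$ is the Cartesian product of $Q_{\lfloor d/2\rfloor}$ and $Q_{\lceil d/2\rceil}$, we can apply Lemma~\ref{product-lem} with $n=2^d$ and $b^2=O(2^d/d)$. This gives $\mcr(Q_d)=O(4^d/d)$, which matches Lemma~\ref{cube-lower}.
\end{proof}

\section*{Appendix A: Proof of Lemma~\ref{cube-lower}}

Consider a tree model, with $X$ crossings, of an $n$-vertex graph $G$. Removing the crossings cuts the trees into $n+2X$ pieces. Form a graph $\Gamma$ whose vertices are these pieces and the crossings. Join each crossing to the pieces incident with it, and join two pieces if a link connects them. Now $\Gamma$ is planar and has $n+3X$ vertices, so it has treewidth $O(\sqrt{n+X})$.

In a tree decomposition of $\Gamma$, replace each piece or crossing by the one or two vertices of $G$ whose trees contain it. The pieces and crossings of each tree induce a connected subgraph of $\Gamma$, so this gives a tree decomposition of $G$. Thus $G$ has treewidth $O(\sqrt{n+X})$. Since $Q_d$ has treewidth $\Theta(2^d/\sqrt d)$~\cite{CK}, we get $2^d+\mcr(Q_d)=\Omega(4^d/d)$, and the lemma follows. \qed

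\end{document}
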